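\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{A Short Analysis of 2-Merge Sort and $\alpha$-Merge Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the tight bounds of Buss and Knop on the merge cost
of $2$-merge sort and $\alpha$-merge sort. For inputs of length~$n$ with
$m$~runs, the upper bound has the form $n\cdot(d_\alpha+c_\alpha\log m)$ and
the lower bound has the form $(c_\alpha-o(1))\,n\log n$. One argument covers
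all $\varphi<\alpha\le 2$, where $\varphi$ is the golden ratio. It also lowers
every additive constant; for instance, $d_2\approx 1.911$ becomes~$4/3$.

A brief extension shows that the additive constant~$8$ is valid for all
$\varphi\le\alpha\le 2$. This answers the question of Buss and Knop whether
$d_\alpha$ has to tend to infinity as $\alpha$ approaches~$\varphi$.
\end{abstract}

\section{Introduction}

The subject of this paper is the worst-case cost of two stable natural merge
sorts, the $2$-merge sort and the $\alpha$-merge sort of Buss and
Knop~\cite{BK}. A natural merge sort cuts an input of length~$n$ into
$m$~monotone pieces, the \emph{original runs}, of lengths $r_1,\ldots,r_m$. It
then merges adjacent runs until only one is left. Merging runs of lengths $a$
and~$b$ costs $a+b$, and the total over all merges is the \emph{merge cost}.
Logarithms are to base~$2$, and $x^+$ means $\max\{x,0\}$. The \emph{entropy}
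of the input is
\[
  \HH ~=~ \sum_{j=1}^m \frac{r_j}{n}\log\frac{n}{r_j} ~\le~ \log m .
\]

The main result of~\cite{BK} is that, for $\varphi<\alpha\le 2$, the merge
cost is at most $n\cdot(d_\alpha+c_\alpha\log m)$, and that the constant
$c_\alpha<1.089$ is optimal. The upper bound is proved there by tracking the
algorithm through several modes, each with its own list of invariants. There
are three modes for $\alpha=2$. A separate proof for $\alpha<2$ has four, and
the last of them has eight invariants.

Later work produced algorithms with merge cost $n\HH+O(n)$, such as the
powersort of Munro and Wild~\cite{MW} and the adaptive Shivers sort of
Jug\'e~\cite{Juge}. Auger, Jug\'e, Nicaud and Pivoteau~\cite{AJNP} proved the
tight bound $1.5\,n\HH+O(n)$ for Timsort. For $\alpha$-merge sort, the
fast-growth property of Ghasemi, Jug\'e, Khalighinejad and
Yazdanyar~\cite{GJKY} gives $O(n+n\HH)$, without the sharp constant, and the
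bound $c_\alpha n\HH+O(n)$ is listed in \cite[Table~1]{Juge}. We know of no
earlier simplification of the proof of the sharp bounds.

Our contribution is a single short proof for all $\varphi<\alpha\le 2$.
Table~\ref{tab:bounds} compares its constants with the original ones. We call
$(a-\alpha b)^+$ the \emph{excess} of a merge of lengths $a\ge b$. The merge
cost is at most $c_\alpha n\HH$ plus the total excess, so it only remains to
bound a piecewise linear quantity. Two inequalities do this
(Lemma~\ref{lem:excess}). The first telescopes, and the second shows that a new
run causes only boundedly many further merges with positive excess. Neither
needs to distinguish modes or to track the cost of the runs on the stack.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccc}
Parameter & Buss--Knop \cite{BK} & Theorem~\ref{thm:upper}
          & Theorem~\ref{thm:uniform} \\
\hline
$\alpha=2$       & $1.911$          & $4/3$  & $8$ \\
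$\alpha=1.7$     & $220.4$          & $4.25$ & $8$ \\
$\alpha=1.62$    & $1.8\cdot 10^5$  & $13.25$ & $8$ \\
$\alpha=\varphi$ & ---              & ---    & $8$
\end{tabular}
\end{center}
\caption{Values of $d$ (decimals are rounded) for which the merge cost is
proved to be at most $n\cdot(d+c_\alpha\log m)$.}
\label{tab:bounds}
\end{table}

Several ingredients have earlier sources. Comparing the weight of a tree node
with the entropy of its split is a classical technique for weight-balanced
trees; see Nievergelt and Wong~\cite{NW} and Horibe~\cite{Horibe}. Potentials
of the form $r\log r$ were used for merge sorts in~\cite{AJNP,Juge}. Our
division into early and late merges resembles the starting and ending sequences
of~\cite{AJNP}. From~\cite{BK} we take the inequality for merges of zero excess
(stated there in terms of numbers of runs), the role of the
threshold~$k_0(\alpha)$, and the splitting rule in the lower bound. Everything
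we use is proved below.

The paper is arranged as follows. Section~\ref{sec:main} defines the
algorithms, relates merge cost to entropy, and proves the lower bound and then
the upper bound. Section~\ref{sec:uniform} gives an additive constant that does
not depend on~$\alpha$; it is not needed for the theorems of~\cite{BK}.
Section~\ref{sec:conclude} lists some open questions.

\section{The 2-merge and \texorpdfstring{$\alpha$}{alpha}-merge sorts}
\label{sec:main}

Algorithm~\ref{alg:merge} shows $\alpha$-merge sort. It keeps a stack of runs
$Q_1,\ldots,Q_\ell$, numbered from the bottom. The top three are called
$X,Y,Z$, with $Z$ on top, and $|Q|$ is the length of a run~$Q$. A missing run
counts as infinitely long, so that a test asking whether it is shorter than
something fails. In particular, $|Q_0|=\infty$. The $2$-merge sort is the same
algorithm with $\alpha=2$ and with the test $|X|<\alpha|Y|$ omitted. A
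\emph{round} consists of one push and the merges of the inner loop that follows
it.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
  \For{each original run $R$, from left to right}
    \State push $R$
    \While{$|Y|<\alpha|Z|$ or $|X|<\alpha|Y|$} \label{line:test}
      \State \textbf{if} $|X|<|Z|$ \textbf{then} merge $X$ with $Y$
             \textbf{else} merge $Y$ with $Z$
    \EndWhile
  \EndFor
  \State \textbf{while} two or more runs remain \textbf{do} merge $Y$ with $Z$
    \Comment{the final loop}
\end{algorithmic}
\caption{The $\alpha$-merge sort of \cite{BK}.}
\label{alg:merge}
\end{algorithm}

\begin{definition}
Let $h(p)=-p\log p-(1-p)\log(1-p)$. For $\alpha>1$, put
\[
  c_\alpha ~=~ \frac{1}{h(1/(\alpha+1))}
  ~=~ \frac{\alpha+1}{(\alpha+1)\log(\alpha+1)-\alpha\log\alpha} ~>~ 1 .
\]
The \emph{excess} of a merge of runs of lengths $a$ and $b$ is
$\bigl(a+b-(\alpha+1)\min\{a,b\}\bigr)^+$.
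\end{definition}

Thus the excess is zero exactly when neither run is more than $\alpha$ times as
long as the other.

\subsection{Merge cost and entropy}

For $a,b>0$, let
\[
  g(a,b) ~=~ (a+b)\log(a+b)-a\log a-b\log b
  ~=~ (a+b)\,h\Bigl(\frac{b}{a+b}\Bigr).
\]
This function is symmetric. It increases in each argument, since
$\partial g/\partial a=\log((a+b)/a)>0$. A merge of lengths $a$ and~$b$ raises
the sum of $|Q|\log|Q|$ over all current runs by $g(a,b)$. From this and the
definition of~$c_\alpha$ we get
\begin{equation}\label{eq:g}
  \sum_{\text{merges}} g(a,b) ~=~ n\HH
  \qquad\text{and}\qquad
  c_\alpha\, g(\alpha b,b) ~=~ (\alpha+1)\,b .
\end{equation}

\begin{lemma}\label{lem:entropy}
The merge cost is at most $c_\alpha n\HH$ plus the total excess of all merges.
\end{lemma}

\begin{proof}
Take a merge with $a\ge b$. If $a\le\alpha b$, then
$\frac1{\alpha+1}\le\frac b{a+b}\le\frac12$, so $c_\alpha g(a,b)\ge a+b$.
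Otherwise $c_\alpha g(a,b)\ge c_\alpha g(\alpha b,b)=(\alpha+1)b$. In both
cases $a+b$ is at most $c_\alpha g(a,b)$ plus the excess. Now sum over all
merges and use~\eqref{eq:g}.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $\alpha>1$. For each $n\ge2$, some input of length~$n$ makes $\alpha$-merge
sort incur merge cost at least
\[
  c_\alpha n\log\frac{n}{\alpha+3}-\alpha n ~=~ (c_\alpha-o(1))\,n\log n .
\]
The same holds for $2$-merge sort, with $\alpha=2$.
\end{theorem}

\begin{proof}
We define a sequence $\RR(n)$ of run lengths with sum~$n$. If $2\le n<\alpha+3$,
let $\RR(n)=\langle n\rangle$. Otherwise put $b=\lfloor n/(\alpha+1)\rfloor+1$
and $a=n-b$, and let $\RR(n)$ be $\RR(a)$ followed by~$\RR(b)$. Here $b\ge2$,
and $a\ge 2$ because $a>n/2-1>1$. Moreover,
\begin{equation}\label{eq:split}
  \alpha(b-2) ~\le~ \alpha b-(\alpha+1) ~\le~ a ~<~ \alpha b .
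\end{equation}
All entries of $\RR(n)$ are at least~$2$, so some input has exactly these run
lengths.

\begin{claim}\label{clm:lower}
Suppose the algorithm is about to push a run, the top run~$T$ (possibly~$Q_0$)
has $|T|\ge\alpha(n-2)$, and the next run lengths are~$\RR(n)$. Then these runs
are merged into one, following the recursive definition of~$\RR(n)$, before any
other run is pushed or merged.
\end{claim}

We use induction on~$n$; the case of a single run is trivial. Since $a,b\ge2$,
we have $|T|\ge\alpha\max\{a,b\}$. By induction, $\RR(a)$ becomes one run~$A$
on top of~$T$. The test on line~\ref{line:test} now fails, because it failed
when $T$ was on top and $|T|\ge\alpha a$. By~\eqref{eq:split} and induction,
$\RR(b)$ next becomes one run~$B$ on top of~$A$. Since $a<\alpha b$ and
$|T|\ge b$, the algorithm merges $A$ with~$B$. This proves the claim.

So on the input $\RR(n)$ every merge satisfies~\eqref{eq:split}, and hence
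\[
  c_\alpha g(a,b) ~\le~ c_\alpha g(\alpha b,b) ~=~ (\alpha+1)b
  ~\le~ (a+b)+(\alpha+1).
\]
There are fewer than $n/2$ merges, so by~\eqref{eq:g} the merge cost is at least
$c_\alpha n\HH-\alpha n$. Finally, $\HH\ge\log(n/(\alpha+3))$ since all original
runs are shorter than $\alpha+3$.
\end{proof}

\subsection{Upper bound --- preliminaries}

From now on $\varphi\le\alpha\le2$. Put
\[
  \eps ~=~ \alpha-\frac1{\alpha-1} ~=~ \frac{\alpha^2-\alpha-1}{\alpha-1},
\]
which increases from $0$ at $\alpha=\varphi$ to $1$ at $\alpha=2$. For
$\alpha>\varphi$, let $k_0=k_0(\alpha)$ be the least integer $k\ge0$ with
$\alpha^k\eps\ge1$.

\begin{theorem}\label{thm:upper}
Let $\varphi<\alpha\le2$. The merge cost of $\alpha$-merge sort, and of
$2$-merge sort when $\alpha=2$, is at most
$n\cdot(d'_\alpha+c_\alpha\log m)$, where
$d'_\alpha=\frac43+(1-\eps)(k_0+1)$.
\end{theorem}

This implies both upper bounds of~\cite{BK}, whose constants are
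$d_2\approx1.911$ and
\[
  d_\alpha ~=~ \frac{2^{k_0+1}\max\{k_0+1,3\}\,(2\alpha-1)}{\alpha-1}+1
  \qquad\text{for }\varphi<\alpha<2 .
\]
Indeed $d'_2=4/3$, and for $\alpha<2$ we have $d'_\alpha<3(k_0+1)<d_\alpha$.

The proof uses three lemmas. The first describes the stack during a round, the
second bounds the excess of one merge, and the third passes from $\HH$ to
$\log m$. Call a stack $Q_1,\ldots,Q_\ell$ with lengths $q_i=|Q_i|$
\emph{$\alpha$-decreasing} if $q_i\ge\alpha q_{i+1}$ for all $i<\ell$. Summing a
geometric series, such a stack satisfies
\begin{equation}\label{eq:tail}
  q_{i+1}+\cdots+q_\ell ~\le~ \frac{q_i}{\alpha-1} ~=~ (\alpha-\eps)\,q_i .
\end{equation}
When we discuss a round, $Q_1,\ldots,Q_\ell$ always denote the runs on the stack
\emph{before} the round, $R$~is the run pushed, and $r=|R|$. The letters $X,Y,Z$
refer to the current stack. The position of~$Y$ starts at~$\ell$ and drops by
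one with each merge. \emph{Merge~$i$} is the merge of the round, if any, that is
made while $Y$ is at position~$i$.

\begin{lemma}\label{lem:stack}
The stack is $\alpha$-decreasing between rounds. During a round, when $Y$ is at
position $i\ge1$, the stack is $Q_1,\ldots,Q_{i-1},Y,Z$, where $Y$
contains~$Q_i$ and $Z$ contains~$R$, and
\begin{equation}\label{eq:inv}
  Y=Q_i \qquad\text{or}\qquad |Z|>q_i .
\end{equation}
For $\alpha=2$, Algorithm~\ref{alg:merge} makes the same merges as $2$-merge
sort.
\end{lemma}

\begin{proof}
Assume inductively that the stack is $\alpha$-decreasing before the round. The
description holds for $i=\ell$. If merge~$i$ joins $Y$ and~$Z$, then the new~$Y$
is~$Q_{i-1}$. If it joins $X$ and~$Y$, then $|Z|>q_{i-1}$. So the description
persists. The round ends with $|X|\ge\alpha|Y|$ and $|Y|\ge\alpha|Z|$, and hence
with an $\alpha$-decreasing stack.

Now let $\alpha=2$ and suppose $|X|<2|Y|$. Then $Y\ne Q_i$, so \eqref{eq:tail}
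and~\eqref{eq:inv} give $|Y|\le2q_i<2|Z|$. Thus the test omitted by $2$-merge
sort is redundant.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $e_i$ be the excess of merge~$i$ of a round.
\begin{itemize}
\item[\rm (a)] If $q_{i-1}<r$, then $e_i\le q_{i-1}-q_i$.
\item[\rm (b)] If $e_i>0$, then both merged runs have length at least~$q_i$, and
  $e_i\le r-\eps q_i$.
\end{itemize}
The merges of the final loop have total excess at most~$n$.
\end{lemma}

\begin{proof}
(a) Here $|X|=q_{i-1}<r\le|Z|$, so $X$ and~$Y$ are merged. The run~$Y$ is made of
some of $Q_i,\ldots,Q_\ell$, so $q_i\le|Y|\le\alpha|X|$ by~\eqref{eq:tail}.
Therefore $e_i=(|X|-\alpha|Y|)^+\le q_{i-1}-q_i$.

(b) Suppose $|Z|<q_i$. Then $Y=Q_i$ by~\eqref{eq:inv}, so
$|X|\ge\alpha|Y|>|Z|$. The merge therefore joins $Y$ and~$Z$, and it was
triggered by $|Y|<\alpha|Z|$. As also $|Z|<|Y|$, this gives $e_i=0$.

So $e_i>0$ implies that $X$, $Y$ and~$Z$ all have length at least~$q_i$. The
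run~$Y$ is merged with the shorter of its neighbors. By~\eqref{eq:tail}, the
result has length at most
\[
  |Y|+|Z| ~=~ q_i+(q_{i+1}+\cdots+q_\ell)+r ~\le~ (\alpha+1)\,q_i+(r-\eps q_i).
\]
Hence $e_i\le r-\eps q_i$, by the definition of excess.

The final loop starts from an $\alpha$-decreasing stack $Q_1,\ldots,Q_\ell$ and
merges $Q_{i-1}$ with the union of $Q_i,\ldots,Q_\ell$, for $i=\ell,\ldots,2$.
As in~(a), the excess is at most $q_{i-1}-q_i$. These bounds sum to at most
$q_1\le n$.
\end{proof}

\begin{lemma}\label{lem:rise}
Let $V=\sum_{j=2}^m(r_j-r_{j-1})^+$. Then $n\HH+V\le n\log m+n/3$.
\end{lemma}

\begin{proof}
Let $\sigma_j=1$ if $2\le j\le m$ and $r_j>r_{j-1}$, and let $\sigma_j=0$
otherwise. Put $s_j=\sigma_j-\sigma_{j+1}\in\{-1,0,1\}$ for $1\le j\le m$. Then
$V=\sum_j s_jr_j$ and $\sum_j s_j=0$. The values $1$ and~$-1$ thus occur equally
often, so $\sum_j2^{s_j}\le5m/4$. By concavity of the logarithm,
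\[
  \HH+\frac Vn ~=~ \sum_{j=1}^m\frac{r_j}n\log\frac{2^{s_j}n}{r_j}
  ~\le~ \log\sum_{j=1}^m2^{s_j} ~\le~ \log\frac{5m}4 ~<~ \log m+\frac13 .
  \qedhere
\]
\end{proof}

\subsection{Upper bound proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:stack}, it suffices to treat Algorithm~\ref{alg:merge}. The
first round makes no merge, so consider a later one. Call merge~$i$ \emph{early}
if $q_i<r$, and \emph{late} otherwise.

Suppose there are early merges, and let $p$ be the least index with $q_p<r$. By
Lemma~\ref{lem:excess}(a), the merges $i>p$ have total excess at most
$q_p-q_\ell$. By Lemma~\ref{lem:excess}(b), merge~$p$ has excess at most
$r-\eps q_p$. These bounds add up to $(1-\eps)q_p+r-q_\ell$. So in every case
the early merges have total excess at most
\begin{equation}\label{eq:early}
  (1-\eps)\,r+(r-q_\ell)^+ .
\end{equation}

By Lemma~\ref{lem:excess}(b), a late merge has excess at most $(1-\eps)r$, and
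its excess is positive only if $r\le q_i<r/\eps\le\alpha^{k_0}r$. In an
$\alpha$-decreasing stack, this holds for at most $k_0$ values of~$i$.

In round~$j$ we have $r=r_j$. We also have $q_\ell\ge r_{j-1}$, since $Q_\ell$
contains the previous original run. Thus round~$j$ has total excess at most
$(1-\eps)(k_0+1)r_j+(r_j-r_{j-1})^+$. Adding up the rounds and the final loop,
Lemma~\ref{lem:entropy} bounds the merge cost by
\begin{equation}\label{eq:total}
  c_\alpha n\HH+V+n+(1-\eps)(k_0+1)\,n .
\end{equation}
Since $c_\alpha>1$ and $\HH\le\log m$, Lemma~\ref{lem:rise} gives
$c_\alpha n\HH+V\le c_\alpha n\log m+n/3$. The theorem follows.
\end{proof}

As $V\le n$, the bound~\eqref{eq:total} is also an entropy bound with an explicit
constant. For $2$-merge sort it gives $n\cdot(2+c_2\HH)$. The constant~$2$ is
optimal here, because the run lengths $2,n-4,2$ have merge cost $2n-2$ and
entropy~$o(1)$.

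\section{An upper bound uniform in \texorpdfstring{$\alpha$}{alpha}}
\label{sec:uniform}

The constant $d'_\alpha$ still tends to infinity as $\alpha\to\varphi$, because
one round can contain many late merges of positive excess. Counting these merges
over the whole execution removes the dependence on~$\alpha$.

\begin{theorem}\label{thm:uniform}
Let $\varphi\le\alpha\le2$. The merge cost of $\alpha$-merge sort is at most
$n\cdot(8+c_\alpha\log m)$.
\end{theorem}

\begin{proof}
The lemmas and the bound~\eqref{eq:early} hold also for $\alpha=\varphi$. So the
early merges and the final loop have total excess at most~$3n$. Now take a late
merge~$i$ of positive excess, in a round that pushes a run of length~$r$, and
write $q=q_i\ge r$. By Lemma~\ref{lem:excess}(b), its excess is at most~$r$ and
both of its runs have length at least~$q$. Let $\rho=n/m$. There are two cases.

\smallskip\noindent
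{\bf (A): Merges with $q\le r\sqrt{r/\rho}$.}
These occur only in rounds with $r\ge\rho$. Since the stack is
$\alpha$-decreasing and $\alpha^2>2$, such a round has at most $1+\log(r/\rho)$
of them. The sum of $r_j\log(r_j/\rho)$ over all~$j$ equals $n(\log m-\HH)$, and
each term is at least~$-\rho$. So their total excess is at most
\[
  \sum_{j:\,r_j\ge\rho} r_j\Bigl(1+\log\frac{r_j}\rho\Bigr)
  ~\le~ 2n+n(\log m-\HH).
\]

\noindent
{\bf (B): Merges with $q>r\sqrt{r/\rho}$.}
Here the excess is at most $r<\rho^{1/3}q^{2/3}$. For any $L>0$, at most $n/L$
merges join two runs of length at least~$L$. To see this, keep only the runs of
length at least~$L$ in the tree of merges. The remaining tree has at most $n/L$
leaves, since its leaves are disjoint runs, and it has fewer nodes with two
children than leaves. Consequently, the $k$-th largest value of~$q$ among the
merges of case~(B) is at most~$n/k$. There are fewer than $m$ merges, so their
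total excess is at most
\[
  \sum_{k=1}^m\rho^{1/3}(n/k)^{2/3} ~\le~ 3\rho^{1/3}n^{2/3}m^{1/3} ~=~ 3n .
\]

By Lemma~\ref{lem:entropy}, the merge cost is at most
$c_\alpha n\HH+n(\log m-\HH)+8n$. Since $c_\alpha>1$ and $\HH\le\log m$, this is
at most $n\cdot(8+c_\alpha\log m)$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclude}

Theorems \ref{thm:lower} and~\ref{thm:upper} recover the bounds of~\cite{BK} for
$2$-merge sort and $\alpha$-merge sort, with smaller additive constants.
Theorem~\ref{thm:uniform} settles the second open question of~\cite{BK}, on the
growth of~$d_\alpha$. It also settles the case $\alpha=\varphi$ of the first,
which asks whether $c_\alpha$ remains the leading constant for
$\alpha\le\varphi$. Below~$\varphi$ we have $\eps<0$, and
Lemma~\ref{lem:excess} no longer applies.

\begin{question}
For $1<\alpha<\varphi$, what is the least $c$ such that $\alpha$-merge sort has
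merge cost at most $c\cdot n\log m+O(n)$?
\end{question}

The proof of Theorem~\ref{thm:uniform} spends the gap between $\log m$
and~$\HH$, so it gives no uniform entropy bound.

\begin{question}
Is there a constant $d$ such that $\alpha$-merge sort has merge cost at most
$n\cdot(d+c_\alpha\HH)$ for all $\varphi\le\alpha\le2$?
\end{question}

\end{document}
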